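\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title{Instantaneous collapse and sparse limits in continuous-time network models with triadic closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Link-based dynamic network models with triadic closure are studied on a fixed time interval as the number $n$ of actors tends to infinity. The usual specifications are shown to have no sparse limit. If pairs with a common neighbor become linked at any rate that is bounded away from zero, then a sparse supercritical random graph has of order $n^2$ links at every positive time, whatever the deletion rate. Discounting by degrees prevents collapse, and the exact amount needed is found. If each common neighbor $k$ links $i$ and $j$ at a rate proportional to $\max(d_i,d_j)^{-\beta}d_k^{-\gamma}$, the network stays sparse for all values of the other parameters if and only if $\beta+\gamma\ge1$. On the sparse side we prove a law of large numbers for local statistics and, for Cox-type intensities, asymptotic normality of the local likelihood estimator under conditions on the parameter function alone.
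\end{abstract}

\section{Introduction}
In this paper we ask when a continuous-time network model that generates its own covariates has a large network limit. In a link-based model, links between actors appear and disappear with intensities that depend on the current network. The most familiar dependence of this kind is triadic closure: two people with a common friend are much more likely to become friends than two strangers. Typically a single network is observed over a limited period, and statistical theory lets the number of actors grow. It then assumes that neighborhoods stay small and that distant parts of the network are almost uncorrelated. When the covariates are functions of the network, however, these properties cannot be imposed. The dynamics either produce them or they do not.

We show that for the most common forms of triadic closure they do not. Somewhere in a large network an actor has unusually many friends. These become friends of each other, the resulting group absorbs its neighbors, and it does so faster as it grows. In the limit this takes no time at all. We determine how strongly closure has to be discounted by degrees in order to rule out collapse, and we develop the limit theory for the models that are discounted this strongly.

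\subsection{Literature Review and Related Work}
Continuous-time models with triadic effects are standard in the analysis of social networks, see Snijders \cite{Sn01}, Butts \cite{Bu08} and Perry and Wolfe \cite{PW13}. Our starting point is the paper of Krei{\ss}, Mammen and Polonik \cite{KMP}. They proved asymptotic normality of a local likelihood estimator for Cox-type intensities in a growing network. Their conditions include a covariate distribution that does not depend on $n$, moment bounds and asymptotic uncorrelatedness, and are motivated by networks with bounded degrees. Krei{\ss} \cite{Kr21} introduced mixing conditions for the same framework. Neither paper determines whether a network driven by triadic closure behaves in this way.

For static exponential random graph models, degeneracy is a well-known problem \cite{Sc11,CD13}, and saturating functions of the number of common neighbors were introduced to counter it \cite{SPRH}. For dynamic models, bistability under triadic closure has been studied through mean field and macroscopic approximations \cite{GHP,DHZ}. Closest to our work is that of Bloznelis and Marma \cite{BM}, who proposed the weight $d_k^{-\gamma}$ for a common neighbor $k$. They proved that the stationary mean degree is bounded for $\gamma\ge2$, and for $\gamma\ge1$ if closure is weak compared with deletion. For $\gamma=0$ their simulations show a jump from a sparse to a complete graph as the parameters vary. Talukdar \cite{Ta26} obtained local limits after a fixed finite number of synchronous closure steps. In continuous time the number of steps is unbounded, and this is the source of everything below. Local limits of dynamic graphs are known when links or groups evolve independently \cite{DJ,MHZ}.

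Kor\'andi, Peled and Sudakov \cite{KPS} found the threshold of a triadic process that starts from a spanning star and uses a random set of admissible triples. They also suggested studying processes that discourage high degrees. Finally, collapse in vanishing time has a counterpart in the instantaneous gelation of coagulating particles \cite{CC92,Re13}. There a cluster is described by its mass, whereas here its growth depends on its internal structure.

\subsection{Our Work}
We consider $n$ actors. Each pair meets at rate $\lambda/n$, each link is deleted at rate $\mu$, and a non-adjacent pair $i,j$ with a common neighbor becomes linked at an additional rate $r_{ij}$. The leading example is
\begin{equation}\label{eq:power}
r_{ij}=\kappa\,\max(d_i,d_j)^{-\beta}\sum_{k\text{ common neighbor}}d_k^{-\gamma},\qquad \kappa>0,\quad\beta,\gamma\ge0,
\end{equation}
where $d_i$ is the degree of $i$. For $\beta+\gamma\ge1$ we prove that the network has a sparse local limit at all times. For $\beta+\gamma<1$ it acquires of order $n^2$ links once the mean degree produced without closure exceeds a constant. If $\beta+\gamma<1/2$, or if $\beta=0$ and $\gamma<1$, this constant is one and the collapse is immediate, however small $\kappa$ is. Saturation in the number of common neighbors does not help.

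The main difficulty is that discounting destroys monotonicity. A new link raises degrees and slows down the closures around it, so a growing group can be obstructed by vertices of still larger degree. We show that obstruction requires so many of these vertices that it amounts to progress for a suitable norm of the degree sequence. The argument uses only lower bounds on $r_{ij}$, and so it allows arbitrary dependence on the past.

Section~\ref{sec:model} contains the model, the assumptions and the results. In Section~\ref{sec:appl} we apply them to specific intensities and say what remains open. The proofs are given in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Link-based dynamic models with triadic closure}\label{sec:model}
\subsection{Direct network modeling}
Let $G_t$, $t\ge0$, be a simple undirected graph on $V_n=\{1,\dots,n\}$, and let $|G_t|$ be its number of links. We write $\Gamma_i$ for the set of neighbors of $i$ and put
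$$d_i=|\Gamma_i|,\qquad\Gamma_{ij}=\Gamma_i\cap\Gamma_j,\qquad c_{ij}=|\Gamma_{ij}|,\qquad d_{ij}=\max(d_i,d_j).$$
A pair is \emph{open} if it is not adjacent and $c_{ij}\ge1$. Fix $\lambda>0$, $\mu\ge0$ and $\lambda_0\ge0$, and let $G_0$ be the Erd\H{o}s--R\'enyi graph $G(n,\lambda_0/n)$. The \emph{closure intensity} $r_{ij}(t)\ge0$ is a measurable function of $t$ and $(G_s)_{s<t}$. It is bounded on bounded time intervals for each $n$, and it vanishes unless the pair is open in $G_{t-}$.

We construct the network from three Poisson processes for each pair, all independent of each other and of $G_0$. At a \emph{meeting point} (rate $\lambda/n$) the link is switched on. At a \emph{deletion point} (rate $\mu$) it is switched off. The \emph{closure points} $(t,x)$ have unit rate on $[0,\infty)^2$, and such a point switches the link on at time $t$ if $x\le r_{ij}(t)$. The filtration generated by $G_0$ and these points is $(\cF_t)$.

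In the language of \cite{KMP}, the open pairs form the active set. Their intensities are of order one, which is the scaling that gives a sparse network a non-vanishing number of triangles per actor. If we ignore the closure points, we obtain a subgraph of $G_t$. It is an Erd\H{o}s--R\'enyi graph whose mean degree converges to
$$\nu(t)=\lambda_0e^{-\mu t}+\lambda\int_0^te^{-\mu s}\,ds.$$

\subsection{Assumptions}
The first two assumptions describe the sparse regime and the other three describe collapse. They are required for all open pairs and all times, with degrees and neighbors taken in $G_{t-}$. The constants do not depend on $n$, and $\kappa>0$ is arbitrary.

{\bf (A1) Full Discounting}\\
{\em We have $r_{ij}\le\kappa\sum_{k\in\Gamma_{ij}}(d_{ij}^{-1}+d_k^{-1})$.}

Thus each introduction is discounted by the first power of a degree, either that of the busier endpoint or that of the common neighbor. For a limit to exist, the rule should also be the same for all $n$.

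{\bf (A2) Locality}\\
{\em We have $r_{ij}(t)=f(t,c_{ij},d_i,d_j)\sum_{k\in\Gamma_{ij}}d_k^{-\gamma}$, where $\gamma\ge0$ and $f$ is bounded, measurable and symmetric in its last two arguments.}

With $\gamma=0$ this covers every function of $(t,c_{ij},d_i,d_j)$ that satisfies (A1). The next assumption falls short of (A1) by an arbitrarily small power.

{\bf (A3) Partial Discounting}\\
{\em For some $b\in[0,1)$ we have $r_{ij}\ge\kappa\sum_{k\in\Gamma_{ij}}\max(d_{ij},d_k)^{-b}$.}

For instantaneous collapse we use one of the following two conditions.

{\bf (A4) Partial Discounting by the Common Neighbor}\\
{\em For some $b\in[0,1)$ we have $r_{ij}\ge\kappa\sum_{k\in\Gamma_{ij}}d_k^{-b}$.}

{\bf (A5) Weak Discounting}\\
{\em For some $b\in[0,1/2)$ we have $r_{ij}\ge\kappa\max_{k\in\Gamma_{ij}}\max(d_{ij},d_k)^{-b}$.}

Note that (A4) implies (A3). In (A5) the intensity need not grow with the number of common neighbors. For $b=0$ it says only that $r_{ij}\ge\kappa$ for open pairs.

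\subsection{The main asymptotic results}
Let $\cN_r(i)$ be the ball of radius $r$ around $i$, and let $|\cN_r(i)|$ be its number of vertices. A \emph{local statistic} is a function $F(G,i)$ that, for some $r$ and $C$, depends only on the isomorphism type of the rooted graph induced on $\cN_r(i)$ and satisfies $|F(G,i)|\le C|\cN_r(i)|^C$. Degree indicators, clustering coefficients and rooted counts of connected subgraphs are examples.

\begin{theorem}[Sparse limit]\label{thm:sparse}
Suppose that (A1) holds. For every $T$ there are $\alpha>0$ and $C$ such that
\begin{equation}\label{eq:exp}
\IE\,\frac1n\sum_{i=1}^ne^{\alpha d_i(t)}\le C\qquad\text{for all $n$ and all }t\le T.
\end{equation}
If (A2) holds as well, then $n^{-1}\sum_iF(G_t,i)$ converges in $L^1$ to a constant, for every $t$ and every local statistic $F$.
\end{theorem}

We say that $G_t$ is \emph{dense} if $\IP(|G_t|\ge cn^2)\to1$ for some $c>0$.

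\begin{theorem}[Collapse]\label{thm:collapse}
Suppose that (A3) holds. For every $\tau>0$ there is a constant $\nu_*$, depending only on $\tau,b,\kappa,\mu$ and $\min(\lambda,1)$, with the following property. If $\nu(t_0)>\nu_*$, then $G_t$ is dense for every $t\ge t_0+\tau$.
\end{theorem}

\begin{theorem}[Instantaneous collapse]\label{thm:instant}
Suppose that $\nu(t_0)>1$, and let $t>t_0$.
\begin{enumerate}
\item Under (A4), $G_t$ is dense.
\item Under (A5), $\IP(|G_t|\ge cn^{5/4})\to1$ for some $c>0$. If $b=0$, or if (A3) also holds, then $G_t$ is dense.
\end{enumerate}
In particular, if $\lambda_0>1$, these conclusions hold for every $t>0$.
\end{theorem}

\begin{remark}\label{rem:initial}
The proofs of Theorems~\ref{thm:collapse} and~\ref{thm:instant} use only that $G_0$ contains $G(n,\lambda_0/n)$ and is independent of the Poisson points. With $\lambda_0=0$ they apply to any initial graph.
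\end{remark}

\subsection{Estimation in time-varying coefficient models}
Let $C_{ij}(t)$ indicate that the pair is open in $G_{t-}$, and let $N_{ij}$ count the formations of the link. Consider the Cox-type model
$$r_{ij}(t)=C_{ij}(t)\exp\big(\theta_0(t)^TX_{ij}(t)\big),\qquad X_{ij}=(1,\log c_{ij},\log d_{ij})^T,$$
on $[0,T]$. As in \cite{KMP}, the estimator $\hat\theta_n(t_0)$ maximizes
$$\ell_T(\theta,t_0)=\sum_{i<j}\int_0^TK_h(t-t_0)C_{ij}(t)\Big(\theta^TX_{ij}(t)\,dN_{ij}(t)-e^{\theta^TX_{ij}(t)}dt\Big)$$
over $\theta\in\IR^3$. Here $K_h=h^{-1}K(\cdot/h)$, and $K$ is a bounded probability density on $[-1,1]$ with mean zero.

\begin{theorem}\label{thm:est}
Let $\theta_0=(\theta_1,\theta_2,\theta_3)^T$ be twice continuously differentiable, with $\theta_3\le-\max(1,\theta_2)$ on $[0,T]$. Let $t_0\in(0,T)$, $h\to0$ and $nh\to\infty$. Then $n^{-1}\sum_{i<j}r_{ij}(t_0)X_{ij}(t_0)X_{ij}(t_0)^T$ converges in $L^1$ to a deterministic positive definite matrix $\Sigma$. With probability tending to one, $\hat\theta_n(t_0)$ exists and is unique, and
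$$\hat\theta_n(t_0)-\theta_0(t_0)=\frac{Z_n}{\sqrt{nh}}+O_P(h^2),\qquad Z_n\overset{\mathcal D}{\to}N\Big(0,\int K(u)^2du\;\Sigma^{-1}\Big).$$
\end{theorem}

This is a conclusion of the type obtained in \cite{KMP}. Here nothing is assumed about the distribution or the dependence of the covariates, because the required properties follow from the model.

\section{Application to Common Specifications}\label{sec:appl}
\begin{corollary}\label{cor:power}
Consider the intensity \eqref{eq:power} with any $\kappa>0$ and $\mu\ge0$.
\begin{enumerate}
\item If $\beta+\gamma\ge1$, both conclusions of Theorem~\ref{thm:sparse} hold for all $\lambda$ and $\lambda_0$.
\item If $\beta+\gamma<1$, then $G_t$ is dense for all large enough fixed $t$, provided that $\mu=0$ or that $\lambda$ or $\lambda_0$ is large enough.
\item If $\beta+\gamma<1/2$, or if $\beta=0$ and $\gamma<1$, then $G_t$ is dense for every $t>0$ whenever $\lambda_0>1$.
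\end{enumerate}
\end{corollary}
\begin{proof}
Use $\max(d_{ij},d_k)^{-\beta-\gamma}\le d_{ij}^{-\beta}d_k^{-\gamma}\le\min(d_{ij},d_k)^{-\beta-\gamma}$.
\end{proof}

{\sc Similarity indices.} Let $r_{ij}$ be a multiple of one of the indices used in link prediction \cite{LK07,ZLZ}. The number of common neighbors and the Adamic--Adar index $\sum_k1/\log d_k$ satisfy (A4) and lead to instantaneous collapse. The Jaccard index $c_{ij}/(d_i+d_j-c_{ij})$ and the resource allocation index $\sum_k1/d_k$ satisfy (A1) and (A2).

{\sc Cox-type intensities.} Let open pairs have intensity $\exp(\theta_1+\theta_2g(c_{ij}))$ with $g$ bounded, as for geometrically weighted shared partners. Then (A5) holds with $b=0$, so collapse is instantaneous for all parameter values. The covariates $c_{ij}$ and $d_{ij}$ appear in the data analysis of \cite{KMP}. Used for link formation, they give the intensity $\exp(\theta_1+\theta_2c_{ij}+\theta_3d_{ij})$. It satisfies (A5) with $b=0$ if $\theta_3\ge0$ and $\theta_2+\theta_3\ge0$. It satisfies (A1) and (A2) if $\theta_3<0$ and $\theta_2+\theta_3\le0$, since $d_{ij}/c_{ij}\le1+d_{ij}-c_{ij}$.

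{\sc Accumulated interactions.} For $\mu=0$, the graph records which pairs have ever interacted. Closure never joins different components. Hence for $\nu(t)<1$ the expected number of links is bounded by the expected sum of the squared component sizes of a subcritical random graph, which is $O(n)$. Under (A4), or (A5) with $b=0$, the network therefore jumps from order $n$ to order $n^2$ links exactly when its giant component appears.

{\sc Stationary networks.} Take \eqref{eq:power} with $\beta=0$ and $\lambda>\mu>0$. By Remark~\ref{rem:initial}, the stationary network is dense for every $\gamma<1$ and every $\kappa>0$. So the exponent one in the sparsity bound of \cite{BM} cannot be lowered.

{\sc What remains open.} For $\beta>0$ and $1/2\le\beta+\gamma<1$ we prove collapse only above the constant $\nu_*$. We do not know whether $\nu(t_0)>1$ suffices there. Also, the collapse in Theorem~\ref{thm:instant} starts from rare vertices, and we do not estimate how large $n$ must be before it becomes visible.

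\section{Proofs of Theorems~\ref{thm:sparse} and~\ref{thm:est}}\label{sec:proof1}
In this section $t\le T$, and $c,C$ are positive constants that do not depend on $n$ or $t$. Let $R_i=\sum_jr_{ij}$. Under (A1),
\begin{equation}\label{eq:R}
R_i\le\kappa\sum_{k\in\Gamma_i}\Big(\frac{d_k}{d_i}+1\Big)\le2\kappa\max_{k\in\Gamma_i\cup\{i\}}d_k.
\end{equation}

\begin{lemma}\label{lem:moments}
Assume (A1). Then \eqref{eq:exp} holds with constants that depend only on $\kappa,\lambda,\lambda_0$ and $T$. Moreover, $\IE\sum_i|\cN_r(i)|^q\le C_{r,q}\,n$ in $G_t$ for all $r$ and $q$.
\end{lemma}
\begin{proof}
Let $\alpha=\alpha(t)=e^{-6\kappa t}$ and $g(x)=e^{\alpha x}$. For adjacent $i$ and $k$,
$$g(d_i)\,d_k/d_i\le g(d_i)+g(d_k)+e\,d_k.$$
This is clear if $d_k\le d_i$. Otherwise it follows from the convexity of $g(x)/x$ on $[1,d_k]$. Summing and using \eqref{eq:R} gives
$$\sum_ig(d_i)R_i\le3\kappa\sum_id_ig(d_i)+e\kappa\sum_id_i^2.$$
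A new link at $i$ increases $g(d_i)$ by at most $2\alpha g(d_i)$, and $x^2\le2g(x)/\alpha^2$. So the drift of $\sum_ig(d_i)$ is at most
$$(\alpha'+6\kappa\alpha)\sum_id_ig(d_i)+\Big(2\lambda+\frac{4e\kappa}{\alpha(T)}\Big)\sum_ig(d_i).$$
The first term vanishes. As $\IE e^{d_i(0)}\le e^{2\lambda_0}$, Gronwall's inequality gives \eqref{eq:exp}.

Assign each $i$ to a vertex $x$ of largest degree in $\cN_r(i)$. Then $|\cN_r(i)|\le(1+d_x)^r$. Also, $i$ is joined to $x$ by a path of length at most $r$ with degrees at most $d_x$, so at most $(1+d_x)^r$ vertices are assigned to $x$. Thus $\sum_i|\cN_r(i)|^q\le\sum_x(1+d_x)^{r(q+1)}$.
\end{proof}

Let $r^M_{ij}=r_{ij}$ if $i$, $j$ and all their neighbors have degree at most $M$, and let $r^M_{ij}=0$ otherwise. Let $G^M$ be the network with these intensities, built from the same $G_0$ and the same Poisson points as $G$. It also satisfies (A1).

\begin{lemma}\label{lem:trunc}
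Assume (A1) and (A2). Then $\sup_n\sup_{t\le T}n^{-1}\IE|G_t\triangle G^M_t|\to0$ as $M\to\infty$.
\end{lemma}
\begin{proof}
Add a link $e=\{u,v\}$ to a graph, and let $\Delta_e$ be the resulting largest degree among $u$, $v$ and their neighbors. The intensities of the pairs that contain $u$ or $v$ change by at most $C\Delta_e$ in total, by \eqref{eq:R}. For the other pairs only the weights $d_k^{-\gamma}$ with $k\in\{u,v\}$ change. Such a weight changes by at most $\gamma d_k^{-\gamma-1}$ and enters at most $d_k^2$ pairs. So the absolute changes of all intensities sum to at most $C\Delta_e$.

Pass from $G_t$ to $G^M_t$ one link at a time, and from now on take degrees and $\Delta_e$ in $G_t\cup G_t^M$. A vertex $x$ attains $\Delta_e$ for at most $2d_x^2$ links $e$. Using \eqref{eq:R} also for the difference between $r$ and $r^M$, we get for every $y\ge1$
$$\sum_{i<j}|r_{ij}(G_t)-r^M_{ij}(G^M_t)|\le Cy\,|G_t\triangle G^M_t|+C\sum_xd_x^3\big(\Ind(d_x>y)+\Ind(d_x>M)\big).$$
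A new discrepancy arises only at a closure point that is accepted by exactly one of the two networks. By Lemma~\ref{lem:moments}, $z(t)=n^{-1}\IE|G_t\triangle G^M_t|$ therefore satisfies
$$z(t)\le Ce^{-cM}+C\int_0^t\inf_{y\ge1}\big(yz(s)+e^{-cy}\big)ds\le Ce^{-cM}+C\int_0^t\omega(z(s))\,ds,$$
where $\omega(z)=z\log(e+1/z)$. This function is increasing, and $\int_0^1dz/\omega(z)=\infty$. The claim follows from Osgood's form of Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
It remains to prove convergence. By Lemma~\ref{lem:moments} and truncation we may assume that $F$ is bounded.

Fix $M$. Changing one link alters $r^M_{ij}$ only if the link meets $\{i,j\}\cup\Gamma_i\cup\Gamma_j$ and $r^M_{ij}>0$ before or after the change. There are at most $4(M+1)M^2$ such pairs, and $r^M_{ij}\le2\kappa M$. Hence $\sum_{i<j}|r^M_{ij}(G)-r^M_{ij}(G')|\le C_M|G\triangle G'|$ for all graphs $G$ and $G'$.

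Let $G^{(0)}$ ignore all closure points. Let $G^{(l+1)}$ accept a closure point $(t,x)$ if $x\le r^M_{ij}(t,G^{(l)}_{t-})$. All these networks start from $G_0$ and use the same meeting and deletion points. Then
$$\IE|G^{(l+1)}_t\triangle G^M_t|\le C_M\int_0^t\IE|G^{(l)}_s\triangle G^M_s|\,ds,$$
and so $\IE|G^{(l)}_t\triangle G^M_t|\le Cn(C_MT)^l/l!$.

Let $G^*$ consist of $G_0$ and all pairs with a meeting point in $[0,T]$. By induction on $l$, every link of $G^{(l)}$ joins vertices at distance at most $2^l$ in $G^*$. It follows, again by induction, that $F(G^{(l)}_t,i)$ is determined by a ball of fixed radius around $i$ in $G^*$, marked with the initial states and Poisson points of its pairs. Now $G^*$ is an Erd\H{o}s--R\'enyi graph with limiting mean degree $\lambda_0+\lambda T$. Given $G^*$, the marks are independent, and their laws converge in total variation. So the marked balls around two fixed vertices converge in total variation to those of two independent marked Poisson Galton--Watson trees (cf.\ \cite[Chapter 2]{vdH}). Hence the mean of $n^{-1}\sum_iF(G^{(l)}_t,i)$ converges and its variance tends to zero.

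Finally, $F(G_t,i)=F(G^{(l)}_t,i)$ unless the ball $\cN_r(i)$ of $G_t$ meets a link of $G_t\triangle G^{(l)}_t$. By the Cauchy--Schwarz inequality, the number of exceptional $i$ is at most $(2|G_t\triangle G^{(l)}_t|\sum_x|\cN_r(x)|^2)^{1/2}$. By Lemmas~\ref{lem:moments} and~\ref{lem:trunc}, its expectation divided by $n$ becomes uniformly small when first $M$ and then $l$ are chosen large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Since $1\le c_{ij}\le d_{ij}$, we have $r_{ij}\le Cc_{ij}/d_{ij}$, so (A1) and (A2) hold. Put $\theta_*=\theta_0(t_0)$ and
$$S_k(\theta,t)=\frac1n\sum_{i<j}C_{ij}(t)X_{ij}(t)^{\otimes k}e^{\theta^TX_{ij}(t)}.$$
For $k\le3$, the supremum of $\|S_k(\theta,t)\|$ over a bounded set of $\theta$ has bounded expectation, by Lemma~\ref{lem:moments}. Theorem~\ref{thm:sparse} gives $S_2(\theta_*,t_0)\to\Sigma$. Changing the link $\{u,v\}$ changes $nS_2(\theta_*,\cdot)$ by at most $C(|\cN_3(u)|^C+|\cN_3(v)|^C)$. We multiply by the intensity of this change, sum over pairs, and use \eqref{eq:R} and Lemma~\ref{lem:moments}. This gives
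\begin{equation}\label{eq:lip}
\IE\|S_2(\theta_*,t)-S_2(\theta_*,t_0)\|\le C|t-t_0|.
\end{equation}

Consider a path on three vertices, a path on four vertices and a star with three leaves. With probability bounded away from zero, the component of vertex $1$ in $G^*$ has any given one of these shapes, is completed before $t_0/2$ and has no deletion point before $t_0$. Given this, with probability bounded away from zero there is no closure up to $t_0$ in the paths, and there are exactly two in the star. This produces open pairs with $(c_{ij},d_{ij})=(1,1)$, $(1,2)$ and $(2,2)$. Their covariate vectors are linearly independent, so $\Sigma$ is positive definite.

The rest follows the usual martingale argument \cite{ABGK,KMP}. Let $M_{ij}$ be the compensated version of $N_{ij}$. Then $n^{-1}\partial_\theta\ell_T(\theta_*,t_0)$ equals
$$\frac1n\sum_{i<j}\int K_h(t-t_0)C_{ij}X_{ij}\,dM_{ij}+\int K_h(t-t_0)\Big[S_1(\theta_0(t),t)-S_1(\theta_*,t)+\frac\lambda nS_1(0,t)\Big]dt.$$
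By Taylor's formula and \eqref{eq:lip}, the bracket is $(t-t_0)S_2(\theta_*,t_0)\theta_0'(t_0)$ up to an error of order $h^2+n^{-1}$ in $L^1$. As $K$ has mean zero, the second term is $O_P(h^2+n^{-1})$. Multiply the first term by $\sqrt{nh}$. Its predictable variation then tends to $\int K^2\,\Sigma$, and the expected sum of the cubed norms of its jumps is $O((nh)^{-1/2})$. So it converges to $N(0,\int K^2\,\Sigma)$ by Rebolledo's theorem \cite[Theorem II.5.1]{ABGK}.

Uniformly on bounded sets, $n^{-1}\partial^2_\theta\ell_T(\theta,t_0)=-\Sigma+o_P(1)+O_P(1)\|\theta-\theta_*\|$. Since $\ell_T$ is concave, it has a unique maximizer with probability tending to one, and $\hat\theta_n(t_0)-\theta_*=(\Sigma^{-1}+o_P(1))\,n^{-1}\partial_\theta\ell_T(\theta_*,t_0)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:collapse} and~\ref{thm:instant}}\label{sec:proof2}
We never use an upper bound on the formation of links. If $\lambda>1$, we therefore split the meeting points into two independent processes and use only one of them, of rate $1/n$.

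Call a non-empty graph a \emph{$(\xi,L)$-expander}, where $0<\xi\le1$, if every vertex set $S$ with $|S|\le L$ has a set $\partial S$ of at least $\xi|S|$ outside neighbors. Such a graph has more than $L$ vertices, and its balls grow by a factor $1+\xi$ per step until their size exceeds $L$. The following pruning argument is standard, cf.\ \cite{Up94}.

\begin{lemma}\label{lem:prune}
Let $Y$ be a set of at most $\xi L/4$ vertices of a $(\xi,L)$-expander. Then there is a set $Y^*\supseteq Y$ with $|Y^*|\le3|Y|/\xi$ whose removal leaves a $(\xi/2,L/2)$-expander.
\end{lemma}
\begin{proof}
Let $Z$ be a largest set disjoint from $Y$ with $|Z|\le L$ and $|\partial Z\setminus Y|\le\xi|Z|/2$. Expansion gives $|Z|\le2|Y|/\xi\le L/2$. Put $Y^*=Y\cup Z$, so that $|Y^*|<L$. If $S\neq\emptyset$ avoids $Y^*$ and $|S|\le L/2$, then $|\partial(S\cup Z)\setminus Y|>\xi(|S|+|Z|)/2$ by maximality. Hence $|\partial S\setminus Y^*|>\xi|S|/2$.
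\end{proof}

Krivelevich \cite{Kv18} proved that for every $\nu>1$ there are $\xi_0,\rho_0,\Delta>0$ such that, with probability tending to one, $G(n,\nu/n)$ contains a $(\xi_0,\rho_0n)$-expander of maximal degree at most $\Delta$. We apply this with $\nu=2$ for Theorem~\ref{thm:collapse}, and with $1<\nu<\nu(t_0)$ for Theorem~\ref{thm:instant}. We condition on $\cF_{t_0}$, fix such an expander $H_0\subseteq G_{t_0}$, and shift time so that $t_0=0$.

Let $\tau\le1$ be a small constant with $\mu\tau\le1/100$. Let $\mathcal E$ be the event that at most $\xi_0\rho_0n/8$ links of $H_0$ have a deletion point in $[0,\tau]$. If $\tau$ is small enough, then $\IP(\mathcal E)\to1$. On $\mathcal E$, Lemma~\ref{lem:prune} gives a $(\xi,L)$-expander $H\subseteq H_0$, with $\xi=\xi_0/2$ and $L=\rho_0n/2$, whose links are present throughout $[0,\tau]$. It depends only on the deletion points of the links of $H_0$.

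We use the following conventions. Statements that rely on $H$ are claimed on $\mathcal E$ only. In a statement that starts at a stopping time $\sigma$, the given sets and parameters are $\cF_\sigma$-measurable, and probabilities are conditional on $\cF_\sigma$. The constants $c,C$ depend only on $b,\kappa,\mu,\min(\lambda,1),\tau,\xi_0,\rho_0$ and $\Delta$. We put $\delta=1-b$. A \emph{window} $I=[\sigma,\sigma+s]\subseteq[0,\tau]$ has first half $I_1$ and second half $I_2$. A pair is \emph{stable} if it has no deletion point in $I$.

\subsection{Auxiliary results}
\begin{lemma}\label{lem:retain}
Suppose that at most $N$ vertices are selected at stopping times in $[\sigma,\tau]$, each with $D$ of its current links. With probability at least $1-e^{-cND}$, at most $N/2$ of them lose more than $D/2$ of their selected links by time $\tau$.
\end{lemma}
\begin{proof}
Otherwise more than $ND/8$ selected links are deleted. Their number is dominated by a Poisson variable with mean $\mu\tau ND\le ND/100$.
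\end{proof}

Let $Q$ be a vertex set, $w\notin Q$, and $X=|\Gamma_w\cap Q|$. We say that $w$ is \emph{$a$-pulled by $Q$} at time $t$ if $\sum_{j\in Q}r_{wj}(t)\ge a\max(X,1)$. Then $X$ grows exponentially, which cannot last long. The next lemma makes this precise for many vertices jointly, and it holds for arbitrary intensities.

\begin{lemma}\label{lem:pull}
Let $(w_l,Q_l)$, $l\le q$, be given, with $w_l\notin Q_l$. Suppose that each possible link enters at most two of the counts $X_l=|\Gamma_{w_l}\cap Q_l|$. Let $T_l$ be the total time in $[\sigma,\tau]$ during which $X_l\le M$ and $w_l$ is $a$-pulled by $Q_l$. Then, for $u>0$,
$$\IP(T_l\ge u\text{ for all }l)\le\big((M+2)e^{2\mu-au/4}\big)^q.$$
\end{lemma}
\begin{proof}
Let $T_l(t)$ be the corresponding time in $[\sigma,t]$. Stop $T_l$ and $X_l$ when $T_l$ reaches $u$. At that moment $X_l\le M+1$. Put $Z=\prod_l(1+X_l)^{-1}$, and consider the counts that are not yet stopped.

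A new link multiplies $Z$ by at most two factors $1-x_l$, where $x_l=1/(X_l+2)\le1/2$. Their product is at most $1-\frac34\sum x_l$. Since $\max(X,1)/(X+2)\ge1/3$, every pulled index contributes at most $-aZ/4$ to the drift of $Z$. A deletion multiplies $Z$ by at most two factors $1+1/X_l$, whose product is at most $1+2\sum1/X_l$. So deletions contribute at most $2\mu qZ$ to the drift. Hence $Z_t\exp\big(\frac a4\sum_lT_l(t)-2\mu q(t-\sigma)\big)$ is a supermartingale with initial value at most one. Apply Markov's inequality at time $\tau$.
\end{proof}

A \emph{wedge} consists of a center $k$ and an unordered pair of its neighbors, called the ends. It is open if the ends are not adjacent. A \emph{block} is a set of $m$ vertices that contains at most $m^2/1000$ non-adjacent pairs.

\begin{lemma}\label{lem:block}
Let $\mathcal I$ be a set of $E$ adjacent ordered pairs $(k,v)\in U\times A$, in which each $v\in A$ occurs at most $D$ times as second entry. Let $m$ be an integer with $2\le m\le E/(4|U|)$. Suppose that at most $Em/4000$ open wedges $(k,\{v,v'\})$ have $(k,v),(k,v')\in\mathcal I$. Then $A$ contains disjoint blocks of size $m$ that cover at least $E/(2D)$ vertices.
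\end{lemma}
\begin{proof}
Choose blocks greedily. While fewer than $E/(2D)$ vertices are covered, at least $E/2$ pairs $(k,v)\in\mathcal I$ have $v$ uncovered. For each $k$, split these $v$ into groups of size $m$, leaving fewer than $m$ over. This gives at least $E/(4m)$ groups. One of them has at most $m^2/1000$ non-adjacent pairs and is a new block.
\end{proof}

Let $B$ be a block of size $m\ge20$ at the start of a window $I$. Call it \emph{intact} if at most $m^2/1000$ of its pairs are unstable. Let $B^\circ$ be the set of its vertices that lie in at most $m/10$ pairs of $B$ which are unstable or initially non-adjacent. Counting these pairs shows that $|B^\circ|\ge0.96m$ if $B$ is intact.

\begin{lemma}\label{lem:attach}
Let $Q\subseteq B^\circ$ with $|Q|\ge0.9m$, and suppose that all degrees in $Q$ are at most $M$ throughout $I$. Call a vertex \emph{attached} while it has at least $m/2$ neighbors in $Q$. Then the vertices of $Q$ are attached throughout $I$. An unattached vertex $w$ is $a$-pulled by $Q$, with $a=\kappa mM^{-b}/4$, in each of the following cases.
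\begin{enumerate}
\item (A3) holds, and both $w$ and an attached neighbor of $w$ have degree at most $M$.
\item (A4) holds, and $w$ has a neighbor in $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every vertex of $Q$ has at least $0.8m-1$ neighbors in $Q$ throughout $I$. Let $X=|\Gamma_w\cap Q|<m/2$. Each of these $X$ vertices is the center of at least $m/4$ open wedges from $w$ to $Q$. If $X=0$ in the first case, the attached neighbor is the center of at least $m/2$ such wedges. Each of these wedges contributes at least $\kappa M^{-b}$ to $\sum_{j\in Q}r_{wj}$.
\end{proof}

\subsection{Collapse above a constant mean degree}
The next proposition is the central step. Blocks recruit vertices along $H$, and only a large number of high degrees can stop them.

\begin{proposition}\label{prop:invade}
Assume (A3). Let $C\le M\le L/8$ and $s=M^{-\delta/10}$. Suppose that $G_\sigma$ contains $J\ge1$ disjoint blocks of size $m$, where $M^{1-\delta/2}\le m\le M$. Then, except with probability $e^{-csJm}$, at least $csJm$ vertices have degree larger than $M$ at some time in $I=[\sigma,\sigma+s]$.
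\end{proposition}
\begin{proof}
By discarding blocks, at the cost of a constant factor, we may assume $Jm\le L/4$. Let $U$ be the union of the blocks. Choose an integer $R\le C\log M$ such that balls of radius $R$ in a $(\xi/2,L/2)$-expander have more than $4M$ vertices. Put
$$a=\kappa mM^{-b}/4,\qquad u=s/(4R+4),\qquad q=\lceil s^2Jm\rceil.$$
For large $M$ we have $au\ge s^{-3}$ and $q\le2s^2Jm$.

\emph{Step 1: entry into $H$.} Reveal the deletion points of the pairs in $H_0$ and of the pairs within blocks. By Chernoff's bound, except with probability $e^{-cJm^2}$, at most $Jm^2/2000$ pairs within blocks are unstable. Then at least half of the blocks are intact.

Go through the vertices $x\in B^\circ$ of the intact blocks one at a time. For each of them, at least $L/4$ vertices $w$ of $H$ are outside $U$, not yet used, and not adjacent to $x$ in $H_0$. Each pair $\{x,w\}$ is stable and has a meeting point in $I_1$ with probability at least $cs/n$, independently. So with probability at least $cs$ we can match $x$ to such a $w$. Except with probability $e^{-csJm}$, we obtain a matching of size at least $c_0sJm$, with $c_0>0$ a constant. Its links are present throughout $I_2$.

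\emph{Step 2: few vertices are slow.} For a block $B$, let $W_B$ be the set of vertices within $H_0$-distance $R$ of a vertex outside $U$ that has a meeting point with $B$ in $I_1$. These sets are known at the start of $I_2$. Except with probability $e^{-cJm}$ there are at most $Jm$ such meeting points, and then $\sum_B|W_B|\le JmM^C$.

Given subsets $Q_B\subseteq B$, call $(w,B)$ \emph{slow} if $w\in W_B\setminus Q_B$ and $w$ is $a$-pulled by $Q_B$ for a total time of at least $u$ in $I_2$. There are $2^{Jm}$ choices of the subsets, and at most $(eJmM^C/q)^q\le M^{C'q}$ choices of $q$ pairs $(w,B)$. The blocks are disjoint, so Lemma~\ref{lem:pull} applies from the start of $I_2$. The probability that some choice of subsets has $q$ slow pairs is therefore at most
$$2^{Jm}\big(M^{C'}(M+2)e^{2\mu-s^{-3}/4}\big)^q\le e^{-Jm}.$$
Outside this event we may choose the subsets after seeing the whole window.

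\emph{Step 3: conclusion.} Let $Y$ be the set of vertices whose degree exceeds $M$ during $I$. Suppose that $|Y|<c_1sJm$, with $c_1$ small, and take $Q_B=B^\circ\setminus Y$. An intact block with $|Q_B|<0.9m$ contains at least $0.06m$ vertices of $Y$. So these blocks cover at most $17|Y|$ vertices. Apply Lemma~\ref{lem:prune} to those vertices of $H$ that lie in $Y$ or occur in a slow pair. It gives a set $Y^*$ with $|Y^*|\le3(|Y|+q)/\xi$.

For $c_1$ small and $M$ large, $18|Y|+|Y^*|<c_0sJm$. Hence the matching contains a link $\{x,w_0\}$ with $x\in Q_B$, $|Q_B|\ge0.9m$ and $w_0\notin Y^*$. Let $w_0,\dots,w_l$, $l\le R$, be a path in $H-Y^*$. By Lemma~\ref{lem:attach}, whenever a vertex of the path $x,w_0,\dots,w_l$ is unattached and its predecessor is attached, it is pulled by $Q_B$. None of the pairs $(w_i,B)$ is slow, and $x$ is always attached. So $w_l$ is unattached for a total time of at most $(R+1)u=s/4$ in $I_2$.

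Thus more than $4M$ vertices are attached for at least half of $I_2$. At some time more than $2M$ are attached simultaneously. Then the degrees in $Q_B$ sum to more than $mM$, which contradicts $Q_B\cap Y=\emptyset$.
\end{proof}

Put $p=1+\delta/10$ and
$$\Pi(G)=\max_{D\in\{1,2,4,\dots\}}D^p\,\#\{v:d_v\ge D\}.$$
Summing over dyadic ranges gives, for dyadic $D$,
\begin{equation}\label{eq:tail}
\sum_{v:\,d_v\ge D}d_v\le C\,\Pi(G)D^{1-p},\qquad\text{and in particular }|G|\le C\,\Pi(G).
\end{equation}

\begin{proposition}\label{prop:threshold}
Assume (A3). There is a constant $C_*$ such that the following holds. If $\Pi(G_\sigma)\ge C_*n$ at a stopping time $\sigma\le\tau/2$, then, except with probability $o(1)$, $|G_t|\ge cn^2$ for some $t\le\tau$.
\end{proposition}
\begin{proof}
Call a graph \emph{terminal} if it contains a block of size at least $L/64$, or at least $n^{1-\delta/2}$ vertices of degree at least $L/20$.

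\emph{Step 1: doubling.} Let $P=\Pi(G_\sigma)\ge C_*n$ and $s_0=(P/8n)^{-\delta/(10p)}$. We claim that, except with probability $\exp(-cn^{1/3})$, within time $2s_0$ either $\Pi$ reaches $2P$ or the graph becomes terminal. Suppose that neither happens. Then $|G_t|\le CP$ in this period, by \eqref{eq:tail}. Also $\Pi(G_t)\ge P/8$, by Lemma~\ref{lem:retain} applied to the vertices that attain $\Pi(G_\sigma)$. For these, $ND=PD^{1-p}\ge n^{0.9}$.

By comparison with a Poisson variable, except with probability $e^{-cP}$, at most $CP$ links are deleted in $[\sigma,\sigma+s_0]$, and so at most $CP$ are formed. By a second such comparison, the total closure intensity cannot exceed $C'P/s_0$ throughout this interval. Let $\sigma'\le\sigma+s_0$ be the first time at which the lower bounds in (A3), summed over all open pairs, are at most $C'P/s_0$.

Write $\Pi(G_{\sigma'})=ND^p$, where $N$ vertices have degree at least $D$. Then $ND^p\ge P/8$, so $D$ is large and $1/s_0\le D^{\delta/10}$. By \eqref{eq:tail} there is a constant $\Lambda$ such that the degrees of size at least $\Lambda D$ sum to at most $ND/4$. Let
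$$U=\{k:D\le d_k<\Lambda D\},\qquad A=\{v:d_v<\Lambda D\},$$
and let $\mathcal I$ consist of all adjacent pairs in $U\times A$. Then $3N/4\le|U|\le N$ and $|\mathcal I|\ge ND/2$. Each open wedge formed from $\mathcal I$ contributes at least $\kappa(\Lambda D)^{-b}$ to the sum of the lower bounds. So the number of these wedges is at most
$$CD^bP/s_0\le CND^{2-4\delta/5}.$$
For large $C_*$, Lemma~\ref{lem:block} gives $J$ disjoint blocks of size $m=D/8$ with $Jm\ge N/(4\Lambda)$.

As the graph is not terminal, $D<L/8$. Apply Proposition~\ref{prop:invade} at time $\sigma'$ with $M=\min(D^{1+\delta/4},L/8)$. Here $s\le s_0$. Moreover $Jm\ge c\max(nD^{-p},D)$ and $s\ge D^{-1/5}$, which gives $sJm\ge cn^{1/3}$. By Proposition~\ref{prop:invade} and Lemma~\ref{lem:retain}, at time $\sigma'+s$ at least $csJm$ vertices have degree at least $\lfloor M\rfloor/2$. If $M=D^{1+\delta/4}$, then
$$\Pi(G_{\sigma'+s})\ge csNM^p=cNM\ge cPD^{\delta/4-\delta/10}\ge2P.$$
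If $M=L/8$, then $sJm\ge sD/8\ge cn^{1-\delta/4-\delta/10}$, and the graph is terminal. This proves the claim.

Since $\Pi\le n^{1+p}$, there are at most $C\log n$ doublings. Their durations are bounded by a geometric series, whose sum is at most $\tau/4$ for large $C_*$. So the graph is terminal at some time before $3\tau/4$.

\emph{Step 2: terminal graphs.} A block of size at least $L/64$ contains $cn^2$ links. In the other case, by Lemma~\ref{lem:retain}, at least $n^{1-\delta/2}/2$ vertices keep degree $cn$ until time $\tau$. They are the centers of at least $cn^{3-\delta/2}$ wedges. As in Step 1, at most $Cn^2$ links are formed in $[3\tau/4,\tau]$, and at some time the total closure intensity is at most $C'n^2$. By (A3) there are then at most $Cn^{3-\delta}$ open wedges. So for one of these vertices at least half of the pairs of neighbors are adjacent, which gives $cn^2$ links.
\end{proof}

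\subsection{Growth from a single vertex}
We now start from one vertex of large constant degree and double the maximal degree repeatedly.

\begin{proposition}\label{prop:A4}
Assume (A4), and let $\eta=\delta^2/10$. Suppose that a vertex $o$ has degree at least $M$ at time $\sigma$, where $C\le M\le L/16$. Then, except with probability $\exp(-M^c)$, some degree exceeds $2M$ in $[\sigma,\sigma+2M^{-\eta}]$.
\end{proposition}
\begin{proof}
Suppose that all degrees stay at most $2M$. Let $S$ be a set of $M$ neighbors of $o$ at time $\sigma$, and let $\bar d_v(t)$ be the maximum of $d_v$ over $[\sigma,t]$. Put $a=M^{4\eta}$ and $s=M^{-2\eta}$, and recall that $R_v=\sum_jr_{vj}$. By Lemmas~\ref{lem:retain} and~\ref{lem:pull} and a union bound, we may assume the following.
\begin{itemize}
\item At least $M/2$ vertices of $S$ remain adjacent to $o$.
\item If $v\in S$ and $\bar d_v(t)\ge D$ for a dyadic $D\ge M^{\delta/2}/2$, then $d_v(t)\ge D/2$.
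\item For each $v\in S\cup\{o\}$, the total time with $R_v\ge a\max(d_v,1)$ is at most $M^{-3\eta}$.
\end{itemize}

\emph{Step 1: blocks among the neighbors of $o$.} Every interval of length $s$ contains a time at which $R_o<2aM$ and at least $0.4M$ vertices $v\in S\cap\Gamma_o$ have $R_v<ad_v$. Consider such a time and such vertices $v$. The inequality
$$R_v\ge\kappa\sum_{k\in\Gamma_v}d_k^{-b}\,|\Gamma_k\setminus(\Gamma_v\cup\{v\})|$$
has three consequences. First, the term $k=o$ shows that $d_v\ge M^{\delta/2}$, since otherwise $R_v\ge cM^\delta>ad_v$. Second, a neighbor $k$ with $d_k>4d_v$ contributes at least $\kappa d_k^\delta/2\ge\kappa M^{5\eta}/2$, so $v$ has at most $d_v/4$ such neighbors. Third, apply the inequality to $o$. A vertex $v$ with at least $d_v/4$ neighbors outside $U=\Gamma_o\cup\{o\}$ contributes at least $\kappa M^{5\eta}/4$ to $R_o$, so there are at most $0.1M$ such vertices.

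Thus at least $0.3M$ of these vertices $v$ have at least $d_v/2$ neighbors $k\in U$ with $d_k\le4d_v$. For some dyadic $D\ge M^{\delta/2}/2$, a set $A$ of at least $cM/\log M$ of them has $\bar d_v\in[D,2D)$. Let $\mathcal I$ consist of the corresponding pairs $(k,v)$. Then $|\mathcal I|\ge|A|D/4$ and $|U|\le3M$. Since $R_v<2aD$ on $A$, at most $C|A|aD^{1+b}$ open wedges are formed from $\mathcal I$. As $D^\delta\ge M^{5\eta}/2$, Lemma~\ref{lem:block} applies with $m=\lfloor|A|D/(48M)\rfloor$.

So every interval of length $s$ contains a time with the following property. We have $|S\cap\Gamma_o|\ge M/2$, and for some dyadic $D\ge M^{\delta/2}/2$ there are disjoint blocks of a size $m\in[cD/\log M,D]$ that cover at least $cM/\log M$ vertices, all in $S\cap\Gamma_o$ and with $\bar d_v\in[D,2D)$. Let $\sigma'$ be the first such time in the interval.

\emph{Step 2: growth of the blocks.} If $D\ge M^{1-\delta/4}$, apply Proposition~\ref{prop:invade} with $2M$ in place of $M$. It gives a degree larger than $2M$ within time $M^{-\eta}$, and we are done. So let $D<M^{1-\delta/4}$ and $I=[\sigma',\sigma'+s]$. We claim that in each block $B$ at least $0.06m$ vertices reach degree $2D$ during $I$. Each of the following three events fails with probability at most $\exp(-M^c)$.

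First, $B$ is intact, and at least $m/2$ vertices $x\in B$ and $M/8$ vertices $w\in S\setminus B$ have stable links to $o$.

Second, these vertices $x$ can be given disjoint sets of $\lceil M^{\delta/8}\rceil$ such vertices $w$, to which they are linked throughout $I_2$. Indeed, the link is present if $\{x,w\}$ is stable and has a closure point in $I_1\times[0,\kappa(2M)^{-b}]$. This has probability at least $csM^{-b}$, independently over pairs. If we serve the vertices $x$ one at a time, at least $M/16$ vertices $w$ are always unused, and $csM^\delta\ge M^{\delta/2}$. So Chernoff's bound applies.

Third, put $a'=\kappa m(2D)^{-b}/4\ge M^{4\eta}$. For every $Q\subseteq B$, fewer than $m$ vertices of $S\setminus B$ are $a'$-pulled by $Q$ for a total time of at least $s/4$ in $I_2$. This follows from Lemma~\ref{lem:pull} with $q=m$ and a union bound over $2^mM^m$ choices.

If the claim fails for $B$, let $Q$ consist of the vertices of $B^\circ$ whose degree stays below $2D$. Then $|Q|\ge0.9m$. By the second case of Lemma~\ref{lem:attach}, at least $0.4mM^{\delta/8}-m$ vertices are attached for at least half of $I_2$. At some time the degrees in $Q$ then sum to at least $cm^2M^{\delta/8}>2Dm$, a contradiction.

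By the claim, a round of length at most $2s$ with $D<M^{1-\delta/4}$ increases $\sum_{v\in S}\lfloor\log_2\bar d_v\rfloor$ by at least $cM/\log M$. This sum is at most $M\log_2(2M)$. So there are at most $C(\log M)^2$ such rounds, and the case $D\ge M^{1-\delta/4}$ occurs within time $M^{-\eta}$.
\end{proof}

\begin{proposition}\label{prop:A5}
Assume (A5), and let $\eta=(1/2-b)/4$. Suppose that a vertex $o$ has degree at least $M\ge C$ at time $\sigma$, and let $s=M^{-\eta}$. Then, except with probability $\exp(-M^c)$, at some time $t\in I=[\sigma,\sigma+s]$ either a degree exceeds $2M$, or $M^2>L$ and $|G_t|\ge cn^{5/4}$.
\end{proposition}
\begin{proof}
Suppose that all degrees stay at most $2M$. Then every open pair has intensity at least $\phi=\kappa(2M)^{-b}$. Select $M$ links of $o$ and condition on their deletion points in $[\sigma,\tau]$. This does not affect the other pairs. Except with probability $e^{-cM}$, at least half of these links have no such point. Let $S$ be the set of their other endpoints.

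A pair in $S$ is stable and has a closure point in $I_1\times[0,\phi]$ with probability at least $c\phi s\ge M^{-1/2}$, independently over pairs. These pairs form a graph $F$ that is present throughout $I_2$. If $Y\subseteq S$ and $1\le|Y|\le\sqrt M$, the expected number of outside neighbors of $Y$ in $F$ is at least $|Y|\sqrt M/8$. By Chernoff's bound and a union bound, we may assume that every such $Y$ has at least $|Y|\sqrt M/16$ outside neighbors.

In this proof, call a vertex attached while it has at least $\sqrt M/16$ neighbors in $S$. The vertices of $S\cup\{o\}$ are attached throughout $I_2$. An unattached vertex $w$ with an attached neighbor is $a$-pulled by $S$, where $a=\phi\sqrt M/16\ge cM^{4\eta}$. If $\Gamma_w\cap S$ is empty, this is due to the attached neighbor. Otherwise take $Y=\Gamma_w\cap S$ above.

Reveal the deletion points of the links of $H_0$. If $S$ does not meet $H$, then, except with probability $e^{-csM}$, some stable pair between $S$ and $H$ has a meeting point in $I_1$. Choose $R\le C\log M$ such that balls of radius $R$ in $H$ have more than $\min(M^2,L)$ vertices. Let $W$ be the set of vertices within $H_0$-distance $R$ of $S$ or of a vertex that has a meeting point with $S$ in $I_1$. This set does not depend on $H$ and is known at the start of $I_2$. Except with probability $e^{-cM}$, it has at most $M^C$ elements. By Lemma~\ref{lem:pull} with $q=1$, applied without conditioning on $H$, we may assume that no vertex of $W\setminus(S\cup\{o\})$ is pulled for a total time of $s/(4R+4)$ in $I_2$.

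The path argument in Step 3 of Proposition~\ref{prop:invade} now shows that
\begin{equation}\label{eq:attached}
\text{at some time in $I_2$, at least $\min(M^2,L)/2$ vertices are attached.}
\end{equation}
The degrees in $S$ then sum to at least $\min(M^2,L)\sqrt M/32$. If $M^2\le L$, this exceeds $2M^2$, a contradiction. If $M^2>L$, it gives $cn^{5/4}$ links.
\end{proof}

{\sc Proof of Theorem~\ref{thm:collapse}.}
We may decrease $\tau$. If $\nu(t_0)>\nu_*\ge2$, then $G_{t_0}$ has at least $\nu_*n/3$ links with probability tending to one. By \eqref{eq:tail}, Proposition~\ref{prop:threshold} applies with $\sigma=0$ if $\nu_*$ is large. So there are $cn^2$ links at some stopping time up to $\tau$. Each of them survives until a given $t\ge\tau$ with probability at least $e^{-\mu t}$, independently. Hence $G_t$ is dense.\hfill$\Box$

{\sc Proof of Theorem~\ref{thm:instant}.}
Choose $\tau\le t$, where time has been shifted as above. By the survival argument just given, it suffices to reach the asserted number of links at some time up to $\tau$. Fix a large integer $M_0$. With probability tending to one, the meeting points alone give some vertex degree at least $M_0$ at time $\tau/4$. Apply Proposition~\ref{prop:A4} or~\ref{prop:A5} successively with $M=2^lM_0$, $l=0,1,\dots$. The durations sum to at most $CM_0^{-\eta}\le\tau/4$. The failure probabilities sum to at most $\sum_l\exp(-(2^lM_0)^c)$, which is arbitrarily small for large $M_0$. The constants in the conclusions do not depend on $M_0$.

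Under (A4) we reach a degree larger than $L/16$ by time $\tau/2$. Then $\Pi\ge cn^p$, and Proposition~\ref{prop:threshold} gives $cn^2$ links. Under (A5) the maximal degree cannot double forever, so we reach $cn^{5/4}$ links by time $\tau/2$. If (A3) also holds, \eqref{eq:tail} and Proposition~\ref{prop:threshold} again give $cn^2$ links.

Finally, let (A5) hold with $b=0$, and consider the first $M=2^lM_0$ with $M^2>L$. The proof of \eqref{eq:attached} now needs no bound on the degrees. So at a stopping time before $\tau/2$, at least $L/2$ vertices $w$ have a link to $S$, and all of $S$ stays adjacent to $o$ until $\tau$. Discard $o$ and its $M=O(\sqrt n)$ selected neighbors, and fix one link to $S$ for each remaining $w$. Consider the event that neither this link nor $\{o,w\}$ has a further deletion point up to $\tau$, and that $\{o,w\}$ has a closure point in $[\tau/2,3\tau/4]\times[0,\kappa]$. These events are independent over $w$ and have probability at least $c$. So $o$ has $cn$ neighbors throughout $[3\tau/4,\tau]$. Each pair among them has a closure point in $(3\tau/4,\tau]\times[0,\kappa]$ and no deletion point in $(3\tau/4,\tau]$ with probability at least $c$, independently. Hence $|G_\tau|\ge cn^2$ with probability tending to one.\hfill$\Box$

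\end{document}
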